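\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,bottom=3.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}

\title[Quantitative stability of eigenvalue inequalities]{Quantitative stability of isoperimetric eigenvalue inequalities on all closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

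\begin{document}

\begin{abstract}
We prove quantitative stability for the sharp upper bound on the first Laplace eigenvalue of any closed surface other than the sphere, both in an arbitrary conformal class and among all metrics. The deficit controls a power of the $W^{-1,2}$-distance from the maximal metrics, and no information on these metrics is required. In a conformal class, higher eigenvalues are covered under the usual strict inequality that excludes bubbling. Under the same condition we show that the conformal eigenvalues are subanalytic functions of the conformal class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the two-dimensional sphere, Hersch's inequality \cite{Her70} states that
\begin{equation}\label{eq:Hersch}
\lambda_1(g)\,{\rm Area}(g)\le 8\pi\qquad\text{for every metric $g$ on }\S^2,
\end{equation}
with equality only for round metrics. This leads to the following question:
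\begin{center}
How far from a round metric can $g$ be, in terms of the deficit in \eqref{eq:Hersch}?
\end{center}
Karpukhin, Nahon, Polterovich and Stern \cite{KNPS25} showed that the deficit controls the square of a $W^{-1,2}$-distance between area measures. They obtained similar estimates on the projective plane, the torus and the Klein bottle, and in certain conformal classes that carry a minimal immersion into a sphere by first eigenfunctions. For a general surface or conformal class they proved a \emph{qualitative} statement: maximizing sequences converge, with no rate.

\smallskip
\noindent In this paper we obtain a rate on every closed surface and in every conformal class. We first recall the optimal constants involved. Let $M$ be a closed connected surface, orientable or not, and let $c$ be a conformal class. The Dirichlet integral $\int|d\varphi|_c^2:=\int|d\varphi|_g^2\,dv_g$ does not depend on $g\in c$. Following \cite{Kok14}, for a non-zero finite measure $\mu\ge0$ without atoms we set
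\[
\lambda_k(c,\mu):=\inf_Y\sup_{\varphi\in Y\setminus\{0\}}\frac{\int|d\varphi|_c^2}{\int\varphi^2\,d\mu},\qquad \bar\lambda_k(c,\mu):=\lambda_k(c,\mu)\,\mu(M).
\]
Here $Y$ ranges over the $(k+1)$-dimensional subspaces of $C^\infty(M)$ that inject into $L^2(\mu)$. For $\mu=dv_g$ with $g\in c$ these are the Laplace eigenvalues of $g$. The optimal constants are
\[
\Lambda_k(M,c):=\sup_{g\in c}\bar\lambda_k(c,dv_g),\qquad \Lambda_k(M):=\sup_c\Lambda_k(M,c),
\]
so that $\Lambda_0=0$. They are finite by \cite{Kor93}, and by \cite{CE03} and \cite{KNPP21} respectively
\begin{equation}\label{eq:known}
\Lambda_k(M,c)\ge\Lambda_{k-1}(M,c)+8\pi,\qquad\qquad \Lambda_k(\S^2)=8\pi k.
\end{equation}
The normalized extremals form the set
\[
\cM_k(c):=\{\nu\ge0\text{ with smooth density}\colon \lambda_k(c,\nu)=1,\ \nu(M)=\Lambda_k(M,c)\}.
\]
Its elements are the area measures of the maximal metrics, which may have conical points. By \cite{Pet18,KNPP22}, this set is non-empty provided that
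\begin{equation}\label{eq:gap}
\Lambda_k(M,c)>\Lambda_{k-1}(M,c)+8\pi.\tag{$\ast$}
\end{equation}
For $k=1$, Petrides \cite{Pet14} proved that \eqref{eq:gap} holds in every conformal class on every $M\neq\S^2$. Apart from a short list of cases, the maximal metrics are not known explicitly.

\smallskip
\noindent\textbf{Statement of the main results}. We begin with a fixed conformal class.

\begin{theorem}\label{thm:conformal}
Let $(M,g)$ be a closed surface, let $c=[g]$ and $k\ge1$, and assume \eqref{eq:gap}. Then there are $C>0$ and $\gamma\ge0$, depending on $(M,g)$ and $k$, such that every non-zero finite measure $\mu\ge0$ without atoms satisfies
\[
\Lambda_k(M,c)-\bar\lambda_k(c,\mu)\ge C\min\Big\{1,\ \inf_{\nu\in\cM_k(c)}\big\|\lambda_k(c,\mu)\mu-\nu\big\|_{W^{-1,2}(M,g)}\Big\}^{2+\gamma}.
\]
In particular, this holds for $k=1$ in every conformal class on every $M\ne\S^2$.
\end{theorem}

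The norm is the one used in \cite{KNPS25}, where it is shown to be the optimal choice for this problem.

We next let the conformal class vary. A pair $(c_*,\nu_*)$ is \emph{maximal} if $\Lambda_1(M,c_*)=\Lambda_1(M)$ and $\nu_*\in\cM_1(c_*)$. Let $d(c,c_*)$ be the least $\delta$ such that the energy densities of any $1$-form with respect to $c$ and $c_*$ agree pointwise up to a factor $e^{\pm\delta}$. Set
\[
\|\sigma\|_{c_*,\nu_*}:=\sup\Big\{\int\varphi\,d\sigma\colon \varphi\in C^\infty(M),\ \int|d\varphi|_{c_*}^2+\int\varphi^2\,d\nu_*\le1\Big\},
\]
and
\[
\mathrm{D}(c,\nu):=\inf\big\{d(c,c_*)+\|\nu-\nu_*\|_{c_*,\nu_*}\colon (c_*,\nu_*)\text{ maximal}\big\}.
\]
This quantity is invariant under diffeomorphisms.

\begin{theorem}\label{thm:global}
Let $M\neq\S^2$ be a closed surface. Then there are $C>0$ and $\gamma\ge0$, depending only on $M$, such that for every conformal class $c$ and every non-zero finite measure $\mu\ge0$ without atoms
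\[
\Lambda_1(M)-\bar\lambda_1(c,\mu)\ge C\min\big\{1,\ \mathrm{D}\big(c,\lambda_1(c,\mu)\mu\big)\big\}^{2+\gamma}.
\]
\end{theorem}

Together with the estimate of \cite{KNPS25} on $\S^2$, this gives quantitative stability in every topological type. It includes genus two, where the maximal metrics form a continuum \cite{NS19}.

The proofs also describe the optimal constants and the extremals. We call $(g_t)_{t\in T}$, with $T\subset\R^d$ open, an \emph{analytic family} if each $g_t$ is a smooth metric and $t\mapsto g_t$ is real-analytic with values in the Banach space of $C^1$ tensors.

\begin{theorem}\label{thm:analytic}
Let $(g_t)_{t\in T}$ be an analytic family on $M$, and let $T_k$ be the set of those $t$ for which $[g_t]$ satisfies \eqref{eq:gap}. Then $T_k$ is open and the following hold.
\begin{itemize}
\item[{\rm i)}] The function $t\mapsto\Lambda_k(M,[g_t])$ is subanalytic on $T_k$. Hence it is real-analytic outside a relatively closed subanalytic set of dimension less than $d$.
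\item[{\rm ii)}] For $t\in T_k$, the set $\cM_k([g_t])$ is compact in $L^2$, has finite Hausdorff dimension and has finitely many connected components.
\end{itemize}
\end{theorem}

For instance, $c\mapsto\Lambda_1(M,c)$ is real-analytic on an open dense subset of Teichm\"uller space.

Our exponents come from the \L ojasiewicz inequality and are not explicit. We do not decide whether $\gamma=0$ is always possible, and we do not treat the case in which \eqref{eq:gap} fails.

\smallskip
\noindent\textbf{Comparison with related works}. The closest work is \cite{KNPS25}. Its quantitative estimates rely on Hersch's balancing argument, in which the M\"obius group of the target sphere provides test maps whose energy does not exceed the optimal constant. In a general conformal class the extremals come from harmonic maps that need not be conformal, and this argument no longer applies. To our knowledge, no rate was known in that generality.

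We follow instead the scheme used by Nobili and Parise \cite{NP24} for optimal Sobolev inequalities with unknown extremals. It consists of compactness under a strict inequality, a Lyapunov--Schmidt reduction around each extremal, and the \L ojasiewicz inequality \cite{Loj65} for the reduced problem. The scheme originates in Simon's work \cite{Sim83}, and was introduced in stability problems in \cite{CES23} and \cite{ENS22}. It requires an analytic functional, and eigenvalues fail to be analytic for three reasons.
\begin{itemize}
\item The eigenvalue is multiple at every extremal, so it is not even differentiable there. We encode it as a semidefinite constraint and keep the matrix Lagrange multiplier among the reduced variables. The reduced problem is then posed on a semianalytic set.
\item Eigenvalues are not continuous for the $W^{-1,2}$-topology. We therefore never expand around a competitor. We attach to it a penalized problem whose solution provides test functions, and these replace the M\"obius family.
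\item The constraint $\mu\ge0$ is active at conical points. We remove it by showing that sign-changing potentials do not increase the optimal constant.
\end{itemize}

Several ingredients have precedents. The passage from almost optimal test functions to a $W^{-1,2}$-estimate in Lemma \ref{lem:coercive} adapts the basic mechanism of \cite{KNPS25}. Sign-changing potentials were compared with non-negative ones in \cite{GNS16}. For the regularity of extremal measures see \cite{Kok14,KS24} and also \cite{AS26}. The use of maps into the sphere of a Hilbert space follows \cite{Vin25}. Section \ref{sec:constants} is close to these works, and we give proofs because we need all $k$, signed measures and varying conformal classes at once. Second variations of eigenvalue functionals are studied in \cite{Kar25}. Quadratic penalization with a matrix multiplier is a standard device in semidefinite programming.

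\section{Properties of eigenvalue inequalities}

We fix a metric $g\in c$ with area measure $dv$ and Laplacian $\Delta\ge0$, and we identify a function $V$ with the measure $V\,dv$. We write $H^s$ for $W^{s,2}(M)$, with norm $\|f\|_s:=\|(1+\Delta)^{s/2}f\|_{L^2}$. For a finite signed measure $\nu$ put
\[
Q_{c,\nu}(\varphi):=\int|d\varphi|_c^2-\int\varphi^2\,d\nu,
\]
and let $\ind(c,\nu)$ be the supremum of the dimensions of the subspaces of $C^\infty(M)$ on which $Q_{c,\nu}$ is negative definite. If $\mu\ge0$ is non-zero and has no atoms, then $\ind(c,\lambda_k(c,\mu)\mu)\le k$, while $\ind(c,\mu)\le k$ implies $\lambda_k(c,\mu)\ge1$. Since eigenvalues depend continuously on the density in $L^2$,
\begin{equation}\label{eq:sup}
\Lambda_k(M,c)=\sup\Big\{\int V\,dv\colon 0\le V\in L^2,\ \ind(c,V)\le k\Big\}.
\end{equation}
Comparing Dirichlet integrals also gives $\Lambda_k(M,c')\le e^{d(c,c')}\Lambda_k(M,c)$.

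We shall use \emph{logarithmic cut-offs} at a point $p$. These are smooth functions $\chi_n\colon M\to[0,1]$ that vanish near $p$, with $\chi_n\to1$ on $M\setminus\{p\}$ and $\int|d\chi_n|^2\to0$. If $\nu(\{p\})=0$, then $Q_{c,\nu}(\chi_n\varphi)\to Q_{c,\nu}(\varphi)$ for every smooth $\varphi$.

\subsection{Optimal constants and extremal measures}\label{sec:constants}
For $\eta>0$ define
\[
\Lambda_k^\eta:=\sup\Big\{\int V\,dv\colon V\in L^2,\ V\ge-\eta,\ \ind(c,V)\le k\Big\}.
\]
If $V$ is a competitor, then $Q_{c,V}\ge0$ on a subspace of codimension at most $k$. On the functions of mean zero in this subspace we have $\int(V+\eta)\varphi^2\,dv\le(1+\eta/\lambda_1(g))\int|d\varphi|^2$. By \eqref{eq:sup},
\begin{equation}\label{eq:rough}
\Lambda_k(M,c)\le\Lambda_k^\eta\le\big(1+\eta/\lambda_1(g)\big)\Lambda_{k+1}(M,c).
\end{equation}

\begin{lemma}\label{lem:duality}
Let $\nu\ge-\eta\,dv$ be a finite signed measure without atoms, with $\ind(c,\nu)\le k$. Then $Q_{c,\nu}$ extends to a bounded form on $H^1$, and $\nu(M)\le\Lambda_k^\eta$. If equality holds, there is a smooth map $u$ from $M$ to a finite-dimensional unit sphere such that $\nu=|du|^2dv$ and $\Delta u=|du|^2u$.
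\end{lemma}

\begin{proof}
Write $Q:=Q_{c,\nu}$ and $\nu^+:=\nu+\eta\,dv\ge0$.

\emph{Step 1: boundedness.} Every point $p$ lies in a disc $B$ such that $Q\ge0$ on $C_c^\infty(B\setminus\{p\})$. Otherwise there would be $k+1$ functions with disjoint supports on which $Q<0$. Logarithmic cut-offs give $Q\ge0$ on $C_c^\infty(B)$. Take a finite cover by such discs and subordinate smooth functions with $\sum\theta_a^2=1$. Summing the inequalities $Q(\theta_a\varphi)\ge0$, we get
\[
\int\varphi^2\,d\nu^+\le C\|\varphi\|_1^2.
\]
Thus $Q$ extends to $H^1$ with the same index, and $\nu^+$ vanishes on sets of zero capacity. From now on we use quasi-continuous representatives. Let $N$ be a maximal negative subspace for $Q$, and let $H\subset H^1$ be its $Q$-orthogonal complement. Then $H$ is closed, has codimension at most $k$, and $Q\ge0$ on $H$.

\emph{Step 2: a test map.} Let $J(\varphi):=\int(|d\varphi|^2+\eta\varphi^2)\,dv$ and $L:=\Lambda_k^\eta+\eta\,{\rm Area}(g)$. We claim that there is a sequence $u=(u_i)$ in $H$ such that
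\begin{equation}\label{eq:testmap}
\sum_iJ(u_i)\le L,\qquad |u|^2:=\sum_iu_i^2\ge1\quad\text{a.e.}
\end{equation}
Let $\mathcal K\subset L^2$ be the set of the functions $|u|^2$, where $u$ ranges over the sequences in $H$ satisfying the first condition. Such sequences correspond to the operators $\mathsf T=\sum u_i\otimes u_i\ge0$ of trace at most $L$ on the Hilbert space $(H,J)$. For $f\in L^2$ we have $\int f|u|^2dv=\tr(\mathsf T\mathsf M_f)$, where $\mathsf M_f$ is the compact operator representing the form $\int f\varphi\psi\,dv$. The trace class is the dual of the compact operators, so $\mathcal K$ is convex and weakly compact in $L^2$.

If the claim fails, $\mathcal K$ can be strictly separated from the closed convex set $\{h\in L^2\colon h\ge1\}$. This gives a non-zero $f\in L^2$ with $f\ge0$ and
\[
L\beta<\int f\,dv,\qquad\text{where}\quad \beta:=\sup_{\varphi\in H\setminus\{0\}}\frac{\int f\varphi^2\,dv}{J(\varphi)}.
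\]
Here $\beta>0$, because $H$ has finite codimension. The potential $V:=f/\beta-\eta$ satisfies $Q_{c,V}\ge0$ on $H$, so $\ind(c,V)\le k$. But $\int V\,dv>\Lambda_k^\eta$, a contradiction.

\emph{Step 3: the inequality and the case of equality.} The function $w:=|u|$ belongs to $H^1$. We have $w\ge1$ quasi-everywhere, hence $\nu^+$-a.e. By \eqref{eq:testmap},
\[
\Lambda_k^\eta-\nu(M)=L-\nu^+(M)\ge\sum_iQ(u_i)+\int(w^2-1)\,d\nu^+\ge0.
\]
Suppose that $\nu(M)=\Lambda_k^\eta$. Then $w=1$ $\nu^+$-a.e., and $Q(u_i)=0$ for all $i$. Since $Q\ge0$ on $H$, the function $u_i$ is $Q$-orthogonal to $H$ as well as to $N$. That is,
\begin{equation}\label{eq:weakEL}
J(u_i,\zeta)=\int u_i\zeta\,d\nu^+\qquad\forall\zeta\in H^1.
\end{equation}
Take $\zeta=(1-1/w)u_i$, which vanishes $\nu^+$-a.e., and sum over $i$. We get
\[
\int\Big(\big(1-\tfrac1w\big)|du|^2+\frac{|dw|^2}{w}+\eta\,w(w-1)\Big)dv=0,
\]
so $w\equiv1$. Taking $\zeta=\theta u_i$ with $\theta$ smooth and summing, we find $\nu=|du|^2dv$. Then \eqref{eq:weakEL} says that $\Delta u=|du|^2u$ weakly.

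\emph{Step 4: regularity.} We repeat H\'elein's argument \cite{Hel02}, which does not depend on the dimension of the target. Work in a disc $D_r$ in isothermal coordinates. The vector fields $\Omega_{ij}:=u_i\nabla u_j-u_j\nabla u_i$ are divergence free, and
\[
\sum_{i,j}|\Omega_{ij}|^2=2|\nabla u|^2,\qquad \Delta u_i=\sum_j\Omega_{ij}\cdot\nabla u_j.
\]
Write $u_i=h_i+\psi_i$, with $h_i$ harmonic and $\psi_i\in H^1_0(D_r)$. Wente's inequality \cite[Chapter 3]{Hel02} gives $\|\nabla\psi_i\|_{L^2}\le C\sum_j\|\Omega_{ij}\|_{L^2}\|\nabla u_j\|_{L^2}$. By the Cauchy--Schwarz inequality, $\sum_i\|\nabla\psi_i\|_{L^2}^2\le C\nu(D_r)^2$. Since $|\nabla h_i|^2$ is subharmonic, it follows that
\[
\nu(D_{r/2})\le\tfrac12\nu(D_r)+C\nu(D_r)^2.
\]
The mass of small discs is uniformly small, so iteration gives $\nu(B_r(x))\le Cr^\alpha$ for some $\alpha>0$ and all $x,r$. For such a measure the embedding $H^1\to L^2(\nu)$ is compact \cite[Chapter 11]{Maz11}. Hence the kernel of $Q$, which contains all the $u_i$, is finite-dimensional. So $u$ is a weakly harmonic map into a finite-dimensional sphere, and it is smooth by H\'elein's theorem.
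\end{proof}

On the sphere, combining Lemma \ref{lem:duality} with \eqref{eq:rough} and \eqref{eq:known} and letting $\eta\downarrow0$ gives
\begin{equation}\label{eq:sphere}
\mu\ge0\text{ without atoms on }\S^2,\quad\ind(\mu)\le j\qquad\Longrightarrow\qquad\mu(\S^2)\le8\pi(j+1).
\end{equation}
This bound is not sharp, but it is enough to control concentration.

\begin{lemma}\label{lem:atoms}
Let $g_n\to g$ uniformly. Let $\nu_n\ge-\eta\,dv$ be measures without atoms such that $\ind([g_n],\nu_n)\le k$ and $\nu_n\to\nu$ weakly-$*$. Let $\nu'$ and $\nu''$ be the non-atomic and the atomic part of $\nu$. Then there is an integer $0\le i\le k$ such that
\[
\ind(c,\nu')\le k-i,\qquad\nu''(M)\le8\pi i.
\]
\end{lemma}

\begin{proof}
Put $Q_n:=Q_{[g_n],\nu_n}$ and $\nu_n^+:=\nu_n+\eta\,dv$. For an atom $p$ of mass $m_p>0$ let $i_p:=\lceil m_p/8\pi\rceil$. We claim that for every neighbourhood $B$ of $p$ and all large $n$, the index of $Q_n$ on $C_c^\infty(B)$ is at least $i_p$.

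The claim implies the lemma. Take finitely many atoms and a finite-dimensional space $N$ on which $Q_{c,\nu'}$ is negative definite. By logarithmic cut-offs we may assume that the functions in $N$ vanish near these atoms. Since $\nu\ge\nu'$, the form $Q_n$ is negative definite on $N$ for large $n$. Adding the disjointly supported spaces given by the claim, we obtain $\dim N+\sum i_p\le k$. So there are finitely many atoms, and $i:=\sum_pi_p$ has the required properties.

Suppose that the claim fails. Then, along a subsequence, the index of $Q_n$ on some $B$ is at most $j:=i_p-1$. Fix $\varepsilon>0$. Choose a small conformal disc in $B$ centred at $p$ and identify it with the unit disc $D$. If it is small enough and $n$ is large, then
\begin{equation}\label{eq:disc}
\int\zeta^2\,d\nu_n^+\le(1+\varepsilon)\int_D|\nabla\zeta|^2
\end{equation}
for all $\zeta$ in a subspace $H_n\subset H_0^1(D)$ of codimension at most $j$.

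Fix $\ell\ge1$ and disjoint closed round discs $D^1,\dots,D^\ell\subset\S^2$, each conformally identified with $\overline D$. For $r<1/2$, let $\mu_n$ be the measure on $\S^2$ obtained by placing a copy of $\nu_n^+|_{D_r}$ in each of them. Let $\chi\in H_0^1(D)$ be equal to $1$ on $D_r$ and harmonic outside, so that $\int|\nabla\chi|^2=2\pi/|\log r|$. Given $\varphi\in C^\infty(\S^2)$ of mean zero, let $h_a$ be the harmonic function in $D^a$ with the same boundary values, and set
\[
\zeta_a:=\varphi-h_a+h_a(0)\chi\in H_0^1(D).
\]
We have $|h_a(0)|\le C_\ell\|d\varphi\|_{L^2}$, and $|h_a-h_a(0)|\le Cr\|d\varphi\|_{L^2}$ on $D_r$. Therefore
\[
\|\nabla\zeta_a\|_{L^2(D)}\le\|d\varphi\|_{L^2(D^a)}+C_\ell|\log r|^{-1/2}\|d\varphi\|_{L^2},\qquad|\zeta_a-\varphi|\le Cr\|d\varphi\|_{L^2}\ \text{ on }D_r.
\]
The masses of the $\nu_n^+$ are bounded. So for $r$ small, depending on $\ell$ and $\varepsilon$ but not on $n$, inequality \eqref{eq:disc} gives $\int\varphi^2\,d\mu_n\le(1+2\varepsilon)\int|d\varphi|^2$ whenever all the $\zeta_a$ lie in $H_n$. Thus $\mu_n/(1+2\varepsilon)$ has index at most $\ell j+1$, and by \eqref{eq:sphere}
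\[
\ell\,m_p\le\liminf_n\mu_n(\S^2)\le8\pi(1+2\varepsilon)(\ell j+2).
\]
Letting $\ell\to\infty$ and $\varepsilon\to0$ we get $m_p\le8\pi(i_p-1)$, which contradicts the definition of $i_p$.
\end{proof}

\begin{proposition}\label{prop:compact}
Let $(M,g)$ be a closed surface and $c=[g]$.
\begin{itemize}
\item[{\rm i)}] If $V\in L^2$ has any sign and $\ind(c,V)\le k$, then $\int V\,dv\le\Lambda_k(M,c)$. The same bound holds for non-negative measures without atoms.
\item[{\rm ii)}] If $k\ge1$ and $V\in\cM_k(c)$, then $\ind(c,V)=k$, and there is a smooth $u\colon M\to\R^n$, for some $n$, with $|u|=1$ and $\Delta u=Vu$.
\item[{\rm iii)}] Assume \eqref{eq:gap}. Let $g_n\to g$ uniformly, and let $\nu_n\ge0$ be measures without atoms such that $\ind([g_n],\nu_n)\le k$ and $\nu_n(M)\to\Lambda_k(M,c)$. Then a subsequence converges weakly-$*$ to an element of $\cM_k(c)$.
\end{itemize}
\end{proposition}

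\begin{proof}
Write $\Lambda_k:=\Lambda_k(M,c)$. We show by induction that $\Lambda_k^\eta=\Lambda_k$. For $k=0$ it suffices to test with a constant. For $k\ge1$, a maximizing sequence for $\Lambda_k^\eta$ has a weak-$*$ limit point $\nu\ge-\eta\,dv$, with $\nu(M)=\Lambda_k^\eta$. If $\nu$ has no atoms, Lemmas \ref{lem:atoms} and \ref{lem:duality} show that it has index at most $k$ and a smooth non-negative density. Then $\Lambda_k^\eta\le\Lambda_k$ by \eqref{eq:sup}. If $\nu$ has atoms, the same lemmas, the induction hypothesis and \eqref{eq:known} give, for some $i\ge1$,
\begin{equation}\label{eq:bubbling}
\nu(M)\le\Lambda_{k-i}^\eta+8\pi i=\Lambda_{k-i}+8\pi i\le\Lambda_{k-1}+8\pi\le\Lambda_k.
\end{equation}
This completes the induction. With Lemma \ref{lem:duality}, it proves i) for non-negative measures and for potentials bounded below.

For a general $V\in L^2$ let $V_n:=\max\{V,-n\}$. Then $\int(V_n-V)\varphi^2dv\le\varepsilon_n\|\varphi\|_1^2$ with $\varepsilon_n\to0$. So $(V_n-\varepsilon_n)/(1+\varepsilon_n)$ has index at most $k$, and i) follows in the limit.

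In ii), the index is at most $k$, and it cannot be smaller because $\Lambda_{k-1}<\Lambda_k$. The map $u$ comes from the equality case of Lemma \ref{lem:duality}.

In iii), any weak-$*$ limit point $\nu$ has mass $\Lambda_k$. If it had an atom, \eqref{eq:bubbling} would contradict \eqref{eq:gap}. So $\ind(c,\nu)\le k$ by Lemma \ref{lem:atoms}, and $\nu$ has a smooth density by Lemma \ref{lem:duality}. Finally $\lambda_k(c,\nu)\ge1$, with equality since $\bar\lambda_k(c,\nu)\le\Lambda_k$.
\end{proof}

\subsection{First and second-order variations}\label{sec:variations}
Let $(g_t)$ be an analytic family defined near $0\in\R^d$, with $g_0=g$. We allow $d=0$. After a conformal change, analytic in $t$, we may assume that all the $g_t$ have area measure $dv$. We write $c_t:=[g_t]$ and denote by $\Delta_t$ the Laplacian of $g_t$. Fix $k\ge1$ and $V_0\in\cM_k(c_0)$. Condition \eqref{eq:gap} is not needed in the rest of this section.

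Let $E:=\ker(\Delta_0-V_0)$, with $L^2$-orthonormal basis $e=(e_1,\dots,e_m)$, and let $\Pi$ be the orthogonal projection onto $E$. For $(t,V)$ near $(0,V_0)$ in $\R^d\times L^2$, the operator $(1-\Pi)(\Delta_t-V)$ is invertible on $E^\perp$. Let $G=G_{t,V}$ be its inverse composed with $1-\Pi$. It is symmetric, and it depends analytically on $(t,V)$ both as an operator $L^2\to H^2$ and as an operator $H^{-1}\to H^1$. Define
\[
\phi_i(t,V):=e_i-G(\Delta_t-V)e_i\in H^2,\qquad A_{ij}(t,V):=Q_{c_t,V}(\phi_i,\phi_j).
\]
Thus $\phi(0,V_0)=e$ and $A(0,V_0)=0$. For a symmetric matrix, $X\ge0$ will mean that $X$ is positive semidefinite.

\begin{lemma}\label{lem:variations}
The maps $\phi$ and $A$ are analytic near $(0,V_0)$, and there
\[
(\Delta_t-V)\phi=Ae,\qquad D_V\phi_i[f]=G(f\phi_i),\qquad D_VA_{ij}[f]=-\int f\phi_i\phi_j\,dv.
\]
Moreover, $\ind(c_t,V)\le k$ if and only if $A(t,V)\ge0$.
\end{lemma}

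\begin{proof}
Analyticity follows from that of $G$. By construction, $\phi_i-e_i\in E^\perp$ and $(1-\Pi)(\Delta_t-V)\phi_i=0$. This gives the first identity, and differentiating in $V$ gives the second. It also shows that
\[
H^1={\rm span}\{\phi_i\}\oplus(H^1\cap E^\perp)
\]
is a $Q_{c_t,V}$-orthogonal decomposition. Since $D_V\phi_i[f]\in E^\perp$, the third identity follows. On $H^1\cap E^\perp$ the form $Q_{c_0,V_0}$ is non-degenerate and has index $k$, by Proposition \ref{prop:compact} ii). The same is true for nearby $(t,V)$. Hence $\ind(c_t,V)$ equals $k$ plus the number of negative eigenvalues of $A$.
\end{proof}

The Lagrange multipliers of the constraint $A\ge0$ at $V_0$ form the set
\[
\cX:=\{X\in{\rm Sym}(m)\colon X\ge0,\ e\cdot Xe\equiv1\text{ on }M\}.
\]
It is convex and semialgebraic. It is compact, because $\tr X={\rm Area}(g)$ on $\cX$, and it is non-empty by Proposition \ref{prop:compact} ii). For $X\ge0$ we put
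\[
u=u(t,V,X):=X^{1/2}\phi(t,V),\qquad\text{so that}\quad|u|^2=\phi\cdot X\phi.
\]
The next lemma contains two coercivity estimates. The first concerns the second variation. The second is its counterpart for a measure that is close to $V_0$ only in the weak-$*$ sense.

\begin{lemma}\label{lem:coercive}
There are $\rho_0,\kappa,K>0$ and a weak-$*$ neighbourhood $\cU$ of $V_0$ in the non-negative measures with the following properties. Suppose that $X\ge0$ and that $|t|$, $\|V-V_0\|_{L^2}$ and $\dist(X,\cX)$ are at most $\rho_0$.
\begin{itemize}
\item[{\rm i)}] For every $f\in L^2$,
\[
2\sum_i\langle G(fu_i),fu_i\rangle\ge2\kappa\|f\|_{-1}^2-K\|f\|_{-2}^2.
\]
\item[{\rm ii)}] If $\Delta_tu=Vu$, and $\nu\in\cU$ satisfies $\ind(c_t,\nu)\le k$, then $\sigma:=\nu-V$ belongs to $H^{-1}$ and
\[
-\int|u|^2\,d\sigma\ge2\kappa\|\sigma\|_{-1}^2-K\|\sigma\|_{-2}^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
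For $\rho_0$ small, $u$ is bounded in $H^2$ and $|u|\ge1/2$. In dimension two, $H^2$ is an algebra and its elements are multipliers of $H^1$. Writing $f=\sum_i(fu_i)\,u_i/|u|^2$, we obtain, with uniform constants,
\begin{equation}\label{eq:multipliers}
\|f\|_{-1}^2\le C\sum_i\|fu_i\|_{-1}^2,\qquad\|fu_i\|_{-2}\le C\|f\|_{-2}.
\end{equation}

i) Let $G_0:=G_{0,V_0}$. From
\begin{equation}\label{eq:G0}
(1+\Delta_0)G_0=1-\Pi+(1+V_0)G_0
\end{equation}
we see that $G_0-(1+\Delta_0)^{-1}$ is bounded from $H^{-2}$ to $H^2$. For $\rho_0$ small, $G-G_0$ has norm at most $1/2$ from $H^{-1}$ to $H^1$. Hence $\langle Gh,h\rangle\ge\frac12\|h\|_{-1}^2-C\|h\|_{-2}^2$, and \eqref{eq:multipliers} gives i).

ii) Write $Q:=Q_{c_t,\nu}$. Let $N$ be the span of the eigenfunctions of $\Delta_0-V_0$ with negative eigenvalue, so that $\dim N=k$. For each $p\in M$, a logarithmic cut-off turns $N$ into a $k$-dimensional space $N_p$ of smooth functions that vanish on a disc $B_p$ around $p$, and on which $Q_{c_0,V_0}$ is still negative definite. Cover $M$ by finitely many $B_p$. Choose $\cU$ and $\rho_0$ so that the masses in $\cU$ are bounded and $Q$ is uniformly negative definite on $N$ and on these finitely many $N_p$.

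Since $Q$ has index at most $k$, it is non-negative on each $C_c^\infty(B_p)$. As in Step 1 of Lemma \ref{lem:duality}, $Q$ is then bounded on $H^1$, now with a uniform constant. In particular $\nu\in H^{-1}$. The $Q$-orthogonal projection $\pi\colon H^1\to N$ is uniformly bounded, and $Q\ge0$ on its kernel.

The equation for $u$ gives $Q(u_i,\zeta)=-\int u_i\zeta\,d\sigma$ for $\zeta\in H^1$. Taking $\zeta\in N$, we find $\|\pi u_i\|_1\le C\|\sigma\|_{-2}$. For a general $\zeta$, the Cauchy--Schwarz inequality for $Q$ on $\ker\pi$ gives
\begin{align*}
\Big|\int u_i\zeta\,d\sigma\Big|&\le|Q(u_i-\pi u_i,\zeta-\pi\zeta)|+|Q(\pi u_i,\pi\zeta)|\\
&\le C\big(Q(u_i-\pi u_i)^{1/2}+\|\sigma\|_{-2}\big)\|\zeta\|_1.
\end{align*}
Moreover $Q(u_i-\pi u_i)=Q(u_i)-Q(\pi u_i)\le Q(u_i)+C\|\sigma\|_{-2}^2$. Therefore
\[
C^{-1}\|u_i\sigma\|_{-1}^2\le Q(u_i)+C\|\sigma\|_{-2}^2.
\]
Now sum over $i$, and use \eqref{eq:multipliers} together with $\sum_iQ(u_i)=-\int|u|^2d\sigma$.
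\end{proof}

The negative terms in Lemma \ref{lem:coercive} can be compensated with finitely many modes. Let $P$ be the spectral projection of $\Delta_0$ onto the eigenvalues at most $R$, where $K\le\kappa(1+R)$. Then
\begin{equation}\label{eq:absorb}
2\kappa\|f\|_{-1}^2-K\|f\|_{-2}^2+K\|Pf\|_{L^2}^2\ge\kappa\|f\|_{-1}^2\qquad\forall f\in H^{-1}.
\end{equation}

\subsection{Lyapunov--Schmidt reduction}
Our reduced variables are
\[
z=(t,\xi,X)\in\R^d\times{\rm Ran}\,P\times{\rm Sym}(m).
\]
They record the conformal class, the low modes of a competitor and a Lagrange multiplier. We put $\xi_0:=PV_0$.

\begin{proposition}[Lyapunov--Schmidt reduction]\label{prop:reduction}
There are a compact semianalytic set $\cZ$ and a real-analytic map $z\mapsto V_z\in L^2$, defined near a compact convex set containing $\cZ$, with the following properties.
\begin{itemize}
\item[{\rm i)}] If $z=(t,\xi,X)\in\cZ$, then $\ind(c_t,V_z)\le k$. If moreover $PV_z=\xi$, then $V_z$ is smooth and non-negative.
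\item[{\rm ii)}] If $X\in\cX$, then $z=(0,\xi_0,X)\in\cZ$ and $V_z=V_0$.
\item[{\rm iii)}] There are $\delta>0$ and a weak-$*$ neighbourhood $\cU$ of $V_0$ in the non-negative measures such that, whenever $|t|\le\delta$, $\nu\in\cU$ and $\ind(c_t,\nu)\le k$, there is a point $z=(t,P\nu,X)\in\cZ$ with
\begin{equation}\label{eq:key}
\int V_z\,dv-\nu(M)\ge\kappa\|\nu-V_z\|_{-1}^2.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Consider the penalized Lagrangian
\[
\mathcal L(z,V):=\int V\,dv+\tr\big(XA(t,V)\big)-\frac K2\|PV-\xi\|_{L^2}^2.
\]
By Lemma \ref{lem:variations}, its critical points in $V$ are the solutions of
\begin{equation}\label{eq:EL}
S(t,V,X):=\phi\cdot X\phi+KPV=1+K\xi,
\end{equation}
and $S$ is analytic with values in $H^2$. For $X\ge0$ we have $D_VS[f]=2\sum_iu_iG(fu_i)+KPf$. So Lemma \ref{lem:coercive} i) and \eqref{eq:absorb} give
\begin{equation}\label{eq:concave}
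-D_V^2\mathcal L[f,f]=\langle D_VS[f],f\rangle\ge\kappa\|f\|_{-1}^2
\end{equation}
in the range of parameters of that lemma.

\emph{Step 1: solving for $V$.} If $X\in\cX$, then $V_0$ solves \eqref{eq:EL} with $(t,\xi)=(0,\xi_0)$. Let $S'_X\colon L^2\to H^2$ be the derivative $D_VS$ at this point. Here $u$ is smooth and $|u|=1$. By the Leibniz rule and \eqref{eq:G0},
\[
(1+\Delta_0)S'_Xf=2|u|^2f+\mathsf Cf=2f+\mathsf Cf,
\]
where $\mathsf C$ is compact on $L^2$. Thus $S'_X$ is Fredholm of index zero. It is injective by \eqref{eq:concave}, hence invertible, and the inverses are bounded on the compact set $\cX$.

The analytic implicit function theorem therefore applies uniformly along $\cX$. It gives $0<r,\rho<\rho_0$ such that, if $|t|$, $\|\xi-\xi_0\|_{L^2}$ and $\dist(X,\cX)$ are less than $2r$, equation \eqref{eq:EL} has exactly one solution $V_z$ in the ball $\|V-V_0\|_{L^2}\le\rho$, and $V_z$ is analytic in $z$. Set
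\[
\cN:=\{X\ge0\colon\dist(X,\cX)\le r\},\qquad A_z:=A(t,V_z),
\]
and
\[
\cZ:=\big\{z\colon|t|\le r,\ \|\xi-\xi_0\|_{L^2}\le r,\ X\in\cN,\ A_z\ge0,\ \tr(XA_z)=0\big\}.
\]
This set is compact and semianalytic, and ii) holds.

For $z\in\cZ$, Lemma \ref{lem:variations} gives $\ind(c_t,V_z)\le k$. Also $X^{1/2}A_z=0$, since $X$ and $A_z$ are semidefinite with $\tr(XA_z)=0$. Hence $u=u(t,V_z,X)$ satisfies
\begin{equation}\label{eq:uz}
\Delta_tu=V_zu,\qquad|u|^2=1+K(\xi-PV_z).
\end{equation}
If $PV_z=\xi$, then $|u|=1$ and so $V_z=|du|_{g_t}^2$. Thus $u$ is a harmonic map of class $H^2$, hence smooth. This proves i).

\emph{Step 2: choosing the multiplier.} The function $\mathfrak l(z):=\mathcal L(z,V_z)$ is analytic. Since $V_z$ is a critical point, its gradient in $X$ is $A_z$. Let $\Lambda:=\int V_0\,dv$, and take $z=(0,\xi_0,X)$ with $X\in\cN$. By \eqref{eq:concave}, $V_z$ is the unique maximizer of $\mathcal L(z,\cdot)$ in the ball, so
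\[
\mathfrak l(z)\ge\mathcal L(z,V_0)=\Lambda.
\]
Equality holds if and only if $V_z=V_0$. By \eqref{eq:EL}, this happens if and only if $X\in\cX$. So $\mathfrak l(0,\xi_0,\cdot)$ equals $\Lambda$ on $\cX$ and is strictly larger on the compact set $\{X\in\cN\colon\dist(X,\cX)=r\}$.

By continuity, for $(t,\xi)$ close to $(0,\xi_0)$, a minimizer $X$ of $\mathfrak l(t,\xi,\cdot)$ on $\cN$ satisfies $\dist(X,\cX)<r$. It is then a local minimizer on the whole cone of semidefinite matrices. Hence $\tr(A_z(X'-X))\ge0$ for all $X'\ge0$, which means that $A_z\ge0$ and $\tr(XA_z)=0$. In other words, $(t,\xi,X)\in\cZ$.

\emph{Step 3: comparison with $\nu$.} Choose $\delta$, and shrink the neighbourhood $\cU$ of Lemma \ref{lem:coercive}, so that Step 2 applies to $(t,\xi)=(t,P\nu)$. Let $z\in\cZ$ be the resulting point and $\sigma:=\nu-V_z$. By \eqref{eq:uz} we have $|u|^2=1+KP\sigma$, and so
\[
-\sigma(M)=-\int|u|^2\,d\sigma+K\|P\sigma\|_{L^2}^2.
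\]
Lemma \ref{lem:coercive} ii) and \eqref{eq:absorb} now give \eqref{eq:key}.
\end{proof}

\section{Quantitative stability}

We first prove an estimate near one extremal, and then use compactness.

\subsection{Local quantitative stability}
We need the following form of the inequality of \cite{Loj65}, see \cite[Section 6]{BM88}.

\begin{proposition}[\L ojasiewicz inequality]\label{prop:loj}
Let $\cZ\subset\R^n$ be compact and semianalytic, and let $F$ be real-analytic near $\cZ$. Suppose that $\cZ_0:=\{z\in\cZ\colon F(z)=0\}$ is non-empty. Then there are $C>0$ and $\gamma\ge0$ such that $\dist(z,\cZ_0)^{2+\gamma}\le C|F(z)|$ for all $z\in\cZ$.
\end{proposition}

\begin{proposition}[Local quantitative stability]\label{prop:local}
Let $(g_t)$ and $V_0\in\cM_k(c_0)$ be as in Section \ref{sec:variations}. Suppose that
\[
\Lambda_k(M,c_t)\le\Lambda:=\Lambda_k(M,c_0)\qquad\text{for all }t.
\]
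Then there are $C,\delta>0$, $\gamma\ge0$ and a weak-$*$ neighbourhood $\cU$ of $V_0$ in the non-negative measures with the following property. If $|t|\le\delta$, $\nu\in\cU$ and $\ind(c_t,\nu)\le k$, then there are $t_*$ and $V_*\in\cM_k(c_{t_*})$ with $\int V_*\,dv=\Lambda$ such that
\[
\big(|t-t_*|+\|\nu-V_*\|_{-1}\big)^{2+\gamma}\le C\big(\Lambda-\nu(M)\big).
\]
Moreover, $t_*$ stays in a fixed compact set of parameters and $\|V_*\|_{L^2}\le C$.
\end{proposition}

\begin{proof}
Let $\cZ$, $\delta$ and $\cU$ be given by Proposition \ref{prop:reduction}, and consider the analytic function
\begin{equation}\label{eq:F}
F(z):=\Big(\Lambda-\int V_z\,dv\Big)+\|PV_z-\xi\|_{L^2}^2.
\end{equation}
The potential $V_z$ may change sign. Nevertheless, by Proposition \ref{prop:compact} i), both terms in \eqref{eq:F} are non-negative on $\cZ$. The zero set $\cZ_0$ of $F$ in $\cZ$ is non-empty by Proposition \ref{prop:reduction} ii).

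If $z_*=(t_*,\xi_*,X_*)\in\cZ_0$, then $V_{z_*}$ has mass $\Lambda$. By Proposition \ref{prop:reduction} i), it is smooth, non-negative and of index at most $k$. Hence $\Lambda_k(M,c_{t_*})=\Lambda$ and $V_{z_*}\in\cM_k(c_{t_*})$.

Given $t$ and $\nu$, let $z=(t,P\nu,X)$ satisfy \eqref{eq:key}, and let $\mathcal D:=\Lambda-\nu(M)$. Then
\begin{equation}\label{eq:split}
\mathcal D\ge\Big(\Lambda-\int V_z\,dv\Big)+\kappa\|\nu-V_z\|_{-1}^2.
\end{equation}
Since $\|PV_z-P\nu\|_{L^2}\le C\|\nu-V_z\|_{-1}$, it follows that $F(z)\le C\mathcal D$. By Proposition \ref{prop:loj} there is $z_*\in\cZ_0$ with $|z-z_*|\le C\mathcal D^{1/(2+\gamma)}$. The map $z\mapsto V_z$ is Lipschitz on $\cZ$, so $V_*:=V_{z_*}$ satisfies
\[
|t-t_*|+\|\nu-V_*\|_{-1}\le\|\nu-V_z\|_{-1}+C|z-z_*|\le C\mathcal D^{1/2}+C\mathcal D^{1/(2+\gamma)}.
\]
As $\mathcal D\le\Lambda$, this is the desired estimate. The last assertion follows from the compactness of $\cZ$.
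\end{proof}

\begin{remark}
By \eqref{eq:split}, the deficit always controls the \emph{square} of the distance from the finite-dimensional family $\{V_z\}$. Any loss in the exponent takes place inside this family.
\end{remark}

\subsection{Proof of Theorem \ref{thm:conformal} and Theorem \ref{thm:global}}
We start with Theorem \ref{thm:conformal}. By Proposition \ref{prop:compact}, the deficit is non-negative and $\cM_k(c)\neq\varnothing$. Suppose that the theorem is false. Then there are measures $\mu_n$ such that $\nu_n:=\lambda_k(c,\mu_n)\mu_n$ satisfies
\begin{equation}\label{eq:contra}
\mathcal D_n<\frac1n\min\{1,d_n\}^n,
\end{equation}
where $\mathcal D_n:=\Lambda_k(M,c)-\nu_n(M)$ and $d_n$ is the $H^{-1}$-distance of $\nu_n$ from $\cM_k(c)$. In particular $\mathcal D_n\to0$. Since $\ind(c,\nu_n)\le k$, Proposition \ref{prop:compact} iii) gives a subsequence that converges weakly-$*$ to some $V_0\in\cM_k(c)$.

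Proposition \ref{prop:local} with $d=0$ yields $d_n^{2+\gamma}\le C\mathcal D_n$ for large $n$, with $C$ and $\gamma$ independent of $n$. For $n\ge2+\gamma$, inequality \eqref{eq:contra} then gives $\mathcal D_n<C\mathcal D_n/n$. This is impossible for large $n$, and Theorem \ref{thm:conformal} follows.

\smallskip
For Theorem \ref{thm:global} we use two further known facts.
\begin{itemize}
\item[(a)] If $M\ne\S^2$ and $\Lambda_1(M,c_n)\to\Lambda_1(M)$, then, after passing to a subsequence and pulling back by diffeomorphisms, the unit-area metrics of constant curvature in $c_n$ converge smoothly.
\item[(b)] Let $g_0$ have constant curvature. Let $h_1,\dots,h_d$ be a basis of the trace-free, divergence-free symmetric tensors, viewed as endomorphisms, and put $g_t:=g_0(\exp(\sum t_ih_i)\,\cdot,\cdot)$. If a sequence of metrics converges smoothly to $g_0$, then up to diffeomorphisms its conformal classes are eventually of the form $[g_{t_n}]$, with $t_n\to0$.
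\end{itemize}
Fact (a) combines two results. Along a degenerating sequence of conformal classes, the upper limit of $\Lambda_1$ is at most $\Lambda_1(M')$ for a surface $M'$ of lower topological complexity \cite{Nad96,Gir09,Pet14,MS21}. On the other hand, $\Lambda_1$ increases strictly when a handle or a cross-cap is attached \cite{Pet24,KPS25}. Fact (b) is the usual local description of Teichm\"uller space \cite{Tro92}, applied on the orientation cover if $M$ is not orientable.

If Theorem \ref{thm:global} is false, there are pairs $(c_n,\nu_n)$, with $\nu_n=\lambda_1(c_n,\mu_n)\mu_n$, for which \eqref{eq:contra} holds with
\[
\mathcal D_n:=\Lambda_1(M)-\nu_n(M),\qquad d_n:=\mathrm D(c_n,\nu_n).
\]
By Proposition \ref{prop:compact} i), $\Lambda_1(M,c_n)\to\Lambda_1(M)$. Both $\mathcal D_n$ and $d_n$ are invariant under diffeomorphisms, so by (a) and (b) we may assume that $c_n=[g_{t_n}]$ with $t_n\to0$. By continuity, $\Lambda_1(M,[g_0])=\Lambda_1(M)$, and $[g_0]$ satisfies \eqref{eq:gap} by \cite{Pet14}. Thus a subsequence of $\nu_n$ converges weakly-$*$ to some $V_0\in\cM_1([g_0])$, and the hypothesis of Proposition \ref{prop:local} holds for the family $(g_t)$.

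For large $n$, that proposition provides maximal pairs $(c_*,V_*)$ with $c_*=[g_{t_*}]$. We have $d(c_n,c_*)\le C|t_n-t_*|$. Moreover, $V_*$ is non-negative, has mass $\Lambda_1(M)$ and is bounded in $L^2$. The Poincar\'e inequality therefore gives
\[
\|\varphi\|_1^2\le C\Big(\int|d\varphi|_{c_*}^2+\int\varphi^2V_*\,dv\Big),
\]
that is, $\|\cdot\|_{c_*,V_*}\le C\|\cdot\|_{-1}$ with a uniform constant. Hence $d_n^{2+\gamma}\le C\mathcal D_n$, which contradicts \eqref{eq:contra} as before.\qed

\section{Dependence on the conformal class}

The reduction describes all the extremals of nearby conformal classes at once, and this gives our last result.

\subsection{Proof of Theorem \ref{thm:analytic}}
The functions $\Lambda_j(t):=\Lambda_j(M,[g_t])$ are continuous, so $T_k$ is open. The statements are local, and we assume that $0\in T_k$.

By Proposition \ref{prop:compact} iii), the set $\cM_k(c_0)$ is weakly-$*$ compact. Apply Proposition \ref{prop:reduction} at each of its points, and select finitely many of the open neighbourhoods $\cU_a$ that cover it. Denote the corresponding sets and maps by $\cZ_a$ and $z\mapsto V_z^a$. By Proposition \ref{prop:compact} iii) again, there is $\delta>0$ such that
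\[
\varnothing\ne\cM_k(c_t)\subset\bigcup_a\cU_a\qquad\text{for }|t|\le\delta.
\]
We take $\delta$ smaller than the constants given by Proposition \ref{prop:reduction} iii).

Let $|t|\le\delta$. Every $z=(t,\xi,X)\in\cZ_a$ satisfies $\int V_z^a\,dv\le\Lambda_k(t)$, by Proposition \ref{prop:compact} i). So if $\nu\in\cM_k(c_t)\cap\cU_a$, inequality \eqref{eq:key} forces
\begin{equation}\label{eq:param}
\nu=V_z^a\qquad\text{for some }z=(t,P\nu,X)\in\cZ_a,
\end{equation}
where $P$ is the projection belonging to $\cZ_a$. Consequently $\Lambda_k(t)=\max\{s\colon(t,s)\in\Gamma\}$, where
\[
\Gamma:=\bigcup_a\Big\{\Big(t,\int V_z^a\,dv\Big)\colon z=(t,\xi,X)\in\cZ_a,\ |t|\le\delta\Big\}.
\]
The set $\Gamma$ is a finite union of analytic images of compact semianalytic sets, so it is compact and subanalytic. The graph of $\Lambda_k$ over $\{|t|\le\delta\}$ is
\[
\Gamma\setminus\{(t,s)\colon(t,s')\in\Gamma\text{ for some }s'>s\},
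\]
which is subanalytic by Gabrielov's theorem of the complement \cite[Section 3]{BM88}. A continuous subanalytic function is real-analytic outside a closed, nowhere dense subanalytic set \cite{Tam81}, \cite[Section 7]{BM88}. This proves i).

For ii), let $F_a$ be the function \eqref{eq:F} on $\cZ_a$, with $\Lambda=\Lambda_k(0)$. By \eqref{eq:param} and the first part of the proof of Proposition \ref{prop:local},
\[
\cM_k(c_0)=\bigcup_a\big\{V_z^a\colon z=(0,\xi,X)\in\cZ_a,\ F_a(z)=0\big\}.
\]
Each set of parameters on the right is compact and semianalytic, so it has finitely many connected components \cite[Section 2]{BM88}. The maps $z\mapsto V_z^a$ are Lipschitz with values in $L^2$, and ii) follows.\qed

\end{document}
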